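\documentclass[reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\luk}{\L u\-ka\-sie\-wicz}
\newcommand{\ALOG}{\mathsf{ALOGTIME}}
\newcommand{\NC}{\mathsf{NC}^1}
\newcommand{\f}{\mathsf f}
\newcommand{\len}[1]{\lVert #1\rVert}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\WP}{WP}

\title[Exact complexity of word problems in Elliott monoids]
{The exact complexity of word problems in Elliott monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mundici proved that the word problem of the Farey AF algebra
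$\mathfrak M_1$, and of several of its primitive quotients, has a
polynomial time solution. We show that the word problem of
$\mathfrak M_1$ is complete for alternating logarithmic time, i.e., for
uniform $\NC$. The same holds for its $n$-generator analogues
$\mathfrak M_n$, for the Behncke-Leptin algebras, and for the Effros-Shen
algebras $\mathfrak F_\theta$ with $\theta$ algebraic, $\theta=1/e$, or
$\theta=\pi-3$. The last case answers a question of Mundici. For an
arbitrary nonzero quotient of $\mathfrak M_n$ we give necessary and
sufficient conditions, in terms of $K_0$, for the word problem to be
solvable in polynomial time, in logarithmic space, or in alternating
logarithmic time. Up to conjunctive reductions, the word problems of
these quotients are exactly the sets of integers written in unary. All of
them, decidable or not, have Boolean circuits of logarithmic depth.
\end{abstract}

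\maketitle

\section{Foreword}

Elliott \cite{ell} classified unital AF algebras by the partial addition
of Murray-von Neumann classes of projections. An {\it AF$\ell$ algebra}
is a unital AF algebra $\mathfrak B$ in which these classes form a
lattice. The partial addition then has a canonical total extension, and
the classes become an involutive monoid $E(\mathfrak B)$, in fact an MV
algebra, \cite{mun-jfa,munpan}. Once generators of $E(\mathfrak B)$ are
chosen, formulas of \luk\ logic name classes of projections. To recognize
when two formulas name the same class is the {\it word problem} of
$\mathfrak B$.

The AF$\ell$ algebra whose Elliott monoid is free on $n$ generators is
denoted $\mathfrak M_n$. For $n=1$ this is the Farey algebra of
\cite{mun-adv,boc}, among whose primitive quotients one finds the
Effros-Shen algebras $\mathfrak F_\theta$, \cite{eff}, and Behncke-Leptin
algebras with a two-point dual, \cite{behlep}.

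In \cite[Theorem 5.2]{mun-word} Mundici solves the word problem of
$\mathfrak M_1$ in polynomial time. He obtains the same bound for its
Behncke-Leptin quotients (see also \cite{mun-bl}), and for
$\mathfrak F_\theta$ whenever the left cut of $\theta$ is computable in
exponential time. He exhibits a quotient of $\mathfrak M_1$ with a
recursively enumerable undecidable word problem, and asks
\cite[Problem 8.5]{mun-word} for the complexity of the word problem of
$\mathfrak F_{\pi-3}$. In \cite{mun-red} the polynomial bounds are
extended to all Behncke-Leptin algebras and to other questions about
projections. We know of no bound better than polynomial time in the
literature on these word problems. With infinitely many free generators
the problem is $\mathsf{coNP}$-complete, \cite{mun-sat,mun-red}.

In Theorem \ref{theorem:main} we prove that, for each $n$, the word
problem of $\mathfrak M_n$ is complete for $\ALOG$, the class of problems
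solvable in alternating logarithmic time. Recall that
$\ALOG\subseteq\mathsf L\subseteq\mathsf P$, where $\mathsf L$ is
logarithmic space. By Buss's theorem \cite{bus}, deciding equivalence of
projections in $\mathfrak M_n$ is thus exactly as hard as evaluating a
Boolean formula without variables. On the sequential side, Theorem
\ref{theorem:sequential} solves the word problem of $\mathfrak M_1$ with
$O(N\log N)$ arithmetic operations on inputs of length $N$. The procedure
of \cite{mun-word} uses order $N^3$.

In Theorem \ref{theorem:quotients} and Corollary
\ref{corollary:criterion} the complexity of the word problem of
{\it every} nonzero quotient of $\mathfrak M_n$ is read off from its
ordered $K_0$-group. As a special case, Mundici's sufficient condition
for $\mathfrak F_\theta$ is also necessary (Theorem
\ref{theorem:es}). Corollaries \ref{corollary:bl} and
\ref{corollary:pi} give $\ALOG$-completeness for the Behncke-Leptin
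algebras, and for $\mathfrak F_\theta$ when $\theta$ is algebraic, $1/e$,
or $\pi-3$. Finally, Theorem \ref{theorem:tally} determines which
decision problems occur as word problems of quotients of $\mathfrak M_n$.

The main difficulty lies in the evaluation of a formula at one rational
point. After the formula has been balanced by a theorem of Ganardi and
Lohrey \cite{ganloh}, there remain $O(\log N)$ layers of additions and
comparisons of numbers with $O(\log N)$ bits. Performed layer by layer,
these cost depth $O(\log N\log\log N)$. We remove the extra factor by
letting all layers work simultaneously, from the most significant digit
downwards. The underlying device, on-line arithmetic with redundant
digits, is classical in computer arithmetic, \cite{avi,trierc,mul}.
Balancing is also the first step in the $\NC$ algorithm of
\cite{strahler} for Strahler numbers, where the values are only of
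logarithmic magnitude. Testing formulas at points of small denominator
is an idea of \cite{mun-sat}, refined in \cite{agucia}; for fixed $n$ it
already gives polynomial time for $\mathfrak M_n$.

We refer to \cite{eff} for $K_0$ of AF algebras, to \cite{cdm} for MV
algebras, and to \cite{bis,vol} for small complexity classes.

\section{AF$\ell$ algebras with a finitely generated Elliott monoid}

The integer $n\geq1$ is fixed throughout, and all constants may depend
on it. We write $M_n$ for the unital $\ell$-group of continuous functions
$[0,1]^n\to\mathbb R$ having finitely many affine pieces, all with
integer coefficients. Its $[0,1]$-valued members form the MV algebra
$\mathcal M_n$ of {\it McNaughton functions}, with $f^*=1-f$ and
$f\oplus g=(f+g)\wedge1$. We put
$f\odot g=(f^*\oplus g^*)^*=(f+g-1)\vee0$. The lattice operations are
definable from $^*$ and $\oplus$. For $g\in M_n$ let
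$$
g^\sharp=(g\vee0)\wedge1,\qquad \pos(g)=\{x\in[0,1]^n\mid g(x)>0\}.
$$

The algebraic facts we need are the following.

\begin{theorem}\label{theorem:background}
{\rm(i)} \cite{ell,mun-jfa,munpan}
The map $\mathfrak B\mapsto E(\mathfrak B)$ induces a bijection between
isomorphism classes of AF$\ell$ algebras and of countable MV algebras,
under which quotients correspond to quotients. The unit interval functor
$\Gamma$ is an equivalence between unital $\ell$-groups and MV algebras,
and $E(\mathfrak B)\cong\Gamma(K_0(\mathfrak B))$.

\smallskip
{\rm(ii)} \cite{mcn,cdm}
The coordinate functions $x_1,\dots,x_n$ freely generate the MV algebra
$\mathcal M_n$. Thus $E(\mathfrak M_n)\cong\mathcal M_n$.

\smallskip
{\rm(iii)} \cite[Lemma 3.4.8]{cdm}
For $f,g\in\mathcal M_n$, the function $f$ lies in the ideal generated by
$g$ iff $\pos(f)\subseteq\pos(g)$.
\end{theorem}

\subsection*{Formulas and the word problem}
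{\it Formulas} are the strings obtained from $0,X_1,\dots,X_n$ by the
rules $\phi\mapsto\phi^*$ and $\phi,\psi\mapsto(\phi\oplus\psi)$. We write
$\len\phi$ for the length of $\phi$, and $\f_\phi\in\mathcal M_n$ for the
function obtained by reading $X_j$ as $x_j$.

Let $\mathfrak B$ be an AF$\ell$ algebra such that $E(\mathfrak B)$ is
generated by $[p_1],\dots,[p_n]$, and let $p_0=1_{\mathfrak B}$. By
Theorem \ref{theorem:background}, $\mathfrak B$ is a quotient of
$\mathfrak M_n$, and there is a unital $\ell$-homomorphism
$\omega\colon M_n\to K_0(\mathfrak B)$ with $\omega(x_j)=[p_j]$. We put
$\mathfrak i_{\mathfrak B}=\mathcal M_n\cap\ker\omega$. Every quotient of
$\mathfrak M_n$ is understood to be equipped with these data.

\begin{definition}[\cite{mun-word,mun-red}]
The {\it word problem} $\WP(\mathfrak B)$ is:

\smallskip\noindent
$\mathsf{INSTANCE}$: Two formulas $\phi,\psi$.

\smallskip\noindent
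$\mathsf{QUESTION}$: Does $\omega(\f_\phi)=\omega(\f_\psi)$ hold?
\end{definition}

The formula
$\delta=((\phi^*\oplus\psi)^*\oplus(\psi^*\oplus\phi)^*)$ codes
$|\f_\phi-\f_\psi|$. Hence
\begin{equation}\label{equation:delta}
(\phi,\psi)\in\WP(\mathfrak B)\quad\text{iff}\quad
\f_\delta\in\mathfrak i_{\mathfrak B}.
\end{equation}

\subsection*{Complexity classes}
A map between strings is {\it in $\ALOG$} if its output has polynomially
bounded length, and the relation ``the $i$th symbol of the output is
$a$'' is in $\ALOG$. We use the following standard facts,
\cite{bis,vol}.

Maps in $\ALOG$ are closed under composition. Predicates in $\ALOG$ are
closed under Boolean operations and under quantification over
polynomially bounded integers. The class contains the regular languages
and uniform $\mathsf{TC}^0$. Thus in $\ALOG$ one can count, match
parentheses, parse formulas, and delete marked symbols from a string. One
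can also add, multiply and divide binary integers, and raise them to a
power given in unary, \cite{hab}. Hardness for $\ALOG$ always refers to
many-one reductions in $\mathsf{DLOGTIME}$-uniform $\mathsf{AC}^0$.

We write $A\leq_c B$ ({\it conjunctive reducibility}) if some map in
$\ALOG$ sends each string $w$ to a possibly empty list of strings, so
that $w\in A$ iff all members of the list are in $B$. This relation is
transitive. We write $\equiv_c$ for the associated equivalence. The
classes $\ALOG$, $\mathsf L$, $\mathsf P$ and nonuniform $\NC$ are closed
downwards under $\leq_c$, as are the decidable and the recursively
enumerable sets. Ill-formed inputs are tacitly rejected.

\section{The value of a formula at a rational point}

A {\it positive term} is built by means of $\oplus$ and $\odot$ from the
{\it atoms} $0,1,X_j,X_j^*$. A {\it context} is a positive term with one
proper subterm replaced by a hole $\Box$. A {\it recipe} is an expression
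which builds a positive term from atoms by the operations
$$
t\circ t',\qquad \Box\circ t,\qquad t\circ\Box,\qquad C[t],\qquad C[C'].
$$
Here $\circ\in\{\oplus,\odot\}$, $t,t'$ are positive terms, $C,C'$ are
contexts, and brackets denote substitution into the hole. We regard a
recipe as a tree. Each of its nodes describes a term or a context, and
nodes of equal depth involve disjoint sets of occurrences of atoms. The
size of a recipe is linear in the size of the term it builds.

\begin{theorem}[\cite{ganloh,ghjln}]\label{theorem:balance}
Every positive term of length $N\geq2$ has a recipe of depth $O(\log N)$.
Such a recipe can be computed in uniform $\mathsf{TC}^0$. One can also be
computed in linear time on a random access machine.
\end{theorem}

This holds for terms over any finite signature. The cited papers produce
a tree straight-line program of logarithmic depth, of which our recipe is
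the unfolding. That the unfolding can be done in $\mathsf{TC}^0$ is also
proved in \cite{ganloh}.

A formula is turned into a positive term with the same McNaughton
function by dualizing each atom and each operation that lies in the scope
of an odd number of stars, and erasing the original stars. This can be
done in $\ALOG$, or in linear time.

Fix $x\in[0,1]^n$. Each positive term $t$ has a value $\mathsf u_t$ at
$x$, and each context $C$ determines a map $y\mapsto C(y)$ of $[0,1]$
into itself. Put $\mathsf a_C=C(0)$ and $\mathsf b_C=C(1)$. With each
operation symbol on the path from the hole to the root of $C$ associate
$\mathsf u_t$ if the symbol is $\oplus$, and $\mathsf u_t-1$ if it is
$\odot$, where $t$ is its argument not containing the hole. Let
$\mathsf s_C$ be the sum of these numbers.

\begin{lemma}\label{lemma:context}
$C(y)=\mathsf a_C\vee(\mathsf b_C\wedge(y+\mathsf s_C))$ for all
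$y\in[0,1]$. Consequently, at each inner node of a recipe, the number
$\mathsf u$, or each of the numbers $\mathsf a,\mathsf b,\mathsf s$, is
obtained from the numbers at its children by a fixed expression in
$0,1,-,\vee$, determined by the label of the node.
\end{lemma}

\begin{proof}
For $\Box\oplus t$ and $\Box\odot t$, and their mirror images, the
identity holds with
\begin{equation}\label{equation:elementary}
(\mathsf a,\mathsf b,\mathsf s)=(\mathsf u_t,1,\mathsf u_t)
\quad\text{and}\quad
(\mathsf a,\mathsf b,\mathsf s)=(0,\mathsf u_t,\mathsf u_t-1)
\end{equation}
respectively. Let $\langle a,b,s\rangle$ be the map
$y\mapsto a\vee(b\wedge(y+s))$. By distributivity,
$\langle a',b',s'\rangle$ followed by $\langle a,b,s\rangle$ is
$$
\langle\, a\vee(b\wedge(a'+s)),\ b\wedge(b'+s),\ s+s'\,\rangle.
$$
So every context $C$ acts as some $\langle a,b,s\rangle$ with
$s=\mathsf s_C$. For $y\in[0,1]$ we have
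$C(1)\wedge(y+s)=(a\vee b)\wedge(y+s)$, whence
$$
C(0)\vee(C(1)\wedge(y+s))=a\vee(b\wedge s)\vee(b\wedge(y+s))=C(y).
$$
The second statement follows from \eqref{equation:elementary} and
\begin{gather*}
\mathsf u_{t\circ t'}=\mathsf u_t\circ\mathsf u_{t'},\qquad
\mathsf u_{C[t]}=C(\mathsf u_t),\\
\mathsf a_{C[C']}=C(\mathsf a_{C'}),\qquad
\mathsf b_{C[C']}=C(\mathsf b_{C'}),\qquad
\mathsf s_{C[C']}=\mathsf s_C+\mathsf s_{C'},
\end{gather*}
since $+$ and $\wedge$ are definable from $0$, binary subtraction and
$\vee$.
\end{proof}

For $K>0$ and $z\in\mathbb R$ let $\cl_K(z)=(-K)\vee(K\wedge z)$. Then
\begin{equation}\label{equation:clamp}
\cl_K(2z+c)=\cl_K(2\cl_K(z)+c)\qquad\text{whenever }|c|\leq K.
\end{equation}
Indeed, both sides are $K$ if $z\geq K$, both are $-K$ if $z\leq-K$, and
otherwise $\cl_K(z)=z$.

\begin{theorem}\label{theorem:evaluation}
The following problem is in $\ALOG$.

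\smallskip\noindent
$\mathsf{INSTANCE}$: A formula $\rho$ and a point
$r=(k_1/d,\dots,k_n/d)\in[0,1]^n$, the integers $d,k_1,\dots,k_n$ being
written in unary.

\smallskip\noindent
$\mathsf{QUESTION}$: Is $\f_\rho(r)>0$?
\end{theorem}

\begin{proof}
Let $N$ be the length of the input, so that $d\leq N$. Turn $\rho$ into a
positive term, and take the recipe computed in $\mathsf{TC}^0$ by Theorem
\ref{theorem:balance}. Writing $z-0$ for $z$ if necessary, we may assume
that each expression of Lemma \ref{lemma:context} contains an operation.
Substitute these expressions into one another, starting from the root of
the recipe. The result is a binary tree $\Theta$ with inner nodes
labelled $-$ or $\vee$, whose leaves carry numbers among $0,1,r_j,1-r_j$.
Its value is $\f_\rho(r)$. Its depth is at most
$D=c\lceil\log_2N\rceil$, for an integer constant $c$.

For a node $v$ of $\Theta$ let $|v|$ be its distance from the root, and
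$\xi_v$ its value. For $t=0,1,\dots$ define integers $A_t(v)$ as follows.
If $v$ is a leaf,
$$
A_t(v)=\lfloor 2^{\,t+2|v|-2D-1}\,\xi_v\rfloor .
$$
If $v$ has children $v',v''$ and operation $g\in\{-,\vee\}$,
$$
G_t(v)=g(A_t(v'),A_t(v'')),\qquad
A_t(v)=\lfloor (G_t(v)+2)/4\rfloor .
$$

\medskip\noindent
{\it Claim 1:} $A_0(v)=0$, and
$|A_t(v)-2^{\,t+2|v|-2D-1}\xi_v|\leq1$ for all $t$ and $v$.

\smallskip
For a leaf this is clear, since $0\leq\xi_v\leq1$ and $|v|\leq D$. Assume
it for $v'$ and $v''$. Then $G_0(v)=0$, so $A_0(v)=0$. The operation $g$
is positively homogeneous and $1$-Lipschitz in each variable. Therefore
$$
|G_t(v)-4\cdot2^{\,t+2|v|-2D-1}\xi_v|\leq2.
$$
Together with $|A_t(v)-G_t(v)/4|\leq1/2$, this proves the claim.

\medskip
Let $o$ be the root and $T=2D+3+\lceil\log_2N\rceil$. The number
$\xi_o=\f_\rho(r)$ is either $0$ or at least $1/d$. In the first case
$A_T(o)\leq1$, and in the second $A_T(o)\geq3$. Thus
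\begin{equation}\label{equation:root}
\f_\rho(r)>0\quad\text{iff}\quad \cl_6(A_T(o))\geq2.
\end{equation}

Put $a_0(v)=0$ and $a_t(v)=A_t(v)-2A_{t-1}(v)$ for $t\geq1$. By Claim 1,
$|a_t(v)|\leq3$. For an inner node put
$$
R_t(v)=G_t(v)-4A_t(v)\in\{-2,-1,0,1\},\qquad
\Delta_t(v)=A_t(v')-A_t(v''),
$$
and for a leaf put $R_t(v)=\Delta_t(v)=0$. The {\it state} of $v$ at
time $t$ is
$$
q_t(v)=\bigl(a_t(v),\ R_t(v),\ \cl_6(A_t(v)),\ \cl_6(\Delta_t(v))\bigr).
$$
States range over a finite set $Q$ independent of the input, and
$q_0(v)=(0,0,0,0)$.

\medskip\noindent
{\it Claim 2:} There are maps $\Phi_-,\Phi_\vee\colon Q^3\to Q$,
independent of the input, such that for every inner node $v$ with
operation $g$ and every $t\geq1$,
$$
q_t(v)=\Phi_g\bigl(q_{t-1}(v),\,q_t(v'),\,q_t(v'')\bigr).
$$

\smallskip
Write $a'=a_t(v')$, $a''=a_t(v'')$, and omit the argument $v$. Then
$$
G_t-2G_{t-1}=
\begin{cases}
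a'-a''&\text{if $g$ is $-$,}\\
a'\vee(a''-2\Delta_{t-1})&\text{if $g$ is $\vee$ and }\Delta_{t-1}\geq0,\\
(a'+2\Delta_{t-1})\vee a''&\text{if $g$ is $\vee$ and }\Delta_{t-1}<0.
\end{cases}
$$
Since $|a'-a''|\leq6$, the right-hand side is unchanged when
$\Delta_{t-1}$ is replaced by $\cl_6(\Delta_{t-1})$. So the three given
states determine the integer
$$
(G_t-2G_{t-1})+2R_{t-1}=4a_t+R_t.
$$
The possible values of $R_t$ are distinct modulo $4$. Hence this integer
determines both $R_t$ and $a_t$. The other two components of $q_t$ are
obtained by applying \eqref{equation:clamp} to $A_t=2A_{t-1}+a_t$ and to
$\Delta_t=2\Delta_{t-1}+(a'-a'')$. This proves the claim.

\medskip\noindent
{\it Claim 3:} An alternating machine can verify an assertion
``$q_T(o)=q$'' in time $O(\log N)$.

\smallskip
To verify ``$q_t(v)=q$'' the machine proceeds as follows. If $t=0$, it
checks that $q=(0,0,0,0)$. If $v$ is a leaf, it checks the assertion from
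the definitions. This is arithmetic on numbers of $O(\log N)$ bits, and
takes alternating time $O(\log N)$. Otherwise it guesses
$(q^0,q',q'')\in Q^3$ with $\Phi_g(q^0,q',q'')=q$, and universally passes
to one of the assertions
$$
q_{t-1}(v)=q^0,\qquad q_t(v')=q',\qquad q_t(v'')=q''.
$$
By Claim 2 and induction, exactly the true assertions are accepted. Each
round lowers $t$ or raises $|v|$. So there are at most $T+D=O(\log N)$
rounds on any branch.

It remains to see that a round takes constant time. The numbers $t$ and
$|v|$ are kept in unary on two work tapes. A third tape holds the address
of the current node of the recipe, that is, the list of turns leading to
it from the root. The finite control holds the label of that node, and a
position in one of the finitely many expressions of Lemma
\ref{lemma:context}. When this position reaches a variable, one symbol is
appended to the address, and the position moves to the top of the
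appropriate expression of the child (or to a leaf of $\Theta$, if the
child is an atom).

On entering a node of the recipe, the machine guesses its label and
branches universally. One branch goes on at once. The other verifies the
guess and halts. This verification takes alternating time $O(\log N)$,
because the recipe is computable in $\mathsf{TC}^0$, and so is the label
at a given address of a term. No branch contains more than one such
verification. The total time is therefore $O(\log N)$, as claimed.

\medskip
By \eqref{equation:root}, it now suffices to guess a state whose third
component is at least $2$, and to apply Claim 3.
\end{proof}

\section{The word problem of the algebras $\mathfrak M_n$}

Let $\mathcal H_N$ be the set of affine forms $c_0+c_1x_1+\dots+c_nx_n$
with integer coefficients $|c_j|\leq N$. The {\it denominator} of a
rational point is the least common denominator of its coordinates. By
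Cramer's rule, if a polytope is defined by inequalities $h\geq0$ with
$h\in\mathcal H_N$, then
\begin{equation}\label{equation:cramer}
\text{each of its vertices has denominator at most }n!\,N^n.
\end{equation}
Let $\mathcal T_N$ be the set of rational points of $[0,1]^n$ with
denominator at most $(n+1)(n!\,N^n)^{n+1}$. The next lemma is a variant
of the estimates in \cite{mun-sat,agucia}.

\begin{lemma}\label{lemma:test}
{\rm(i)} If $\len\rho\leq N$ then $\f_\rho=\bigvee_i\bigwedge_{h\in H_i}h$
on $[0,1]^n$, for finitely many nonempty sets $H_i\subseteq\mathcal H_N$.

\smallskip
{\rm(ii)} For each $x\in[0,1]^n$ and $N\geq1$ there is $r\in\mathcal T_N$
such that every $h\in\mathcal H_N$ has the same sign (positive, zero or
negative) at $r$ as at $x$.
\end{lemma}

\begin{proof}
(i) Use induction on $\rho$ and distributivity. Passing to $\rho^*$
replaces each form $h$ by $1-h$. Passing to $(\rho\oplus\rho')$ produces
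the forms $h+h'$ and the constant $1$. In both cases the coefficients
stay bounded by the length of the formula.

(ii) Let $F$ be the set of points of $\mathbb R^n$ at which all
$h\in\mathcal H_N$ have the same sign as at $x$. Since $x_j$ and $1-x_j$
belong to $\mathcal H_N$, we have $F\subseteq[0,1]^n$. Moreover, $F$ is
the relative interior of a polytope to which \eqref{equation:cramer}
applies. Let $r$ be the barycenter of $1+\dim F$ affinely independent
vertices of this polytope. Then $r\in F\cap\mathcal T_N$.
\end{proof}

\begin{proposition}\label{proposition:inclusion}
The set of pairs of formulas $(\rho,\tau)$ with
$\pos(\f_\rho)\subseteq\pos(\f_\tau)$ is in $\ALOG$.
\end{proposition}

\begin{proof}
Let $N=\len\rho+\len\tau$. By Lemma \ref{lemma:test}, the inclusion holds
iff for all $r\in\mathcal T_N$, $\f_\rho(r)>0$ implies $\f_\tau(r)>0$.
This is a universal quantification over $n+1$ polynomially bounded
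integers. Apply Theorem \ref{theorem:evaluation}.
\end{proof}

The lower bound is inherited from the Boolean case, \cite{bus}.

\begin{lemma}\label{lemma:hard}
The word problem of every nonzero quotient $\mathfrak B$ of
$\mathfrak M_n$ is $\ALOG$-hard.
\end{lemma}

\begin{proof}
After inserting dummy moves, an $\ALOG$ machine may be assumed to make an
even number $D=O(\log N)$ of binary choices, alternately universal and
existential, and then to run deterministically for logarithmic time. So
it accepts iff a complete binary tree of depth $D$, with alternating
layers of conjunctions and disjunctions, has value $1$. The values of the
leaves are computable in uniform $\mathsf{AC}^0$, \cite{bis}.

Since $\mathfrak B\neq0$, the elements $0,0^*$ form a two-element Boolean
subalgebra of $E(\mathfrak B)$. On it, two layers of the operation
$(\alpha\oplus\beta)^*$ compute a conjunction of disjunctions. Put this
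operation at all inner nodes. Write $(0^*\oplus0^*)$ at the true leaves
and $(0^*\oplus0)^*$ at the false ones. The resulting formula $\phi$
satisfies $(\phi,0^*)\in\WP(\mathfrak B)$ iff the machine accepts.

Both kinds of leaves have length $7$. Hence leaf number $i=0,1,\dots$ is
preceded by $D+11i-3s(i)$ symbols, where $s(i)$ is the binary digit sum
of $i$. The symbols between leaves $i-1$ and $i$ depend only on the
number $j$ of trailing zeros of $i$: they are $j$ copies of ``$)^*$'',
one $\oplus$, and $j$ left parentheses. So $\phi$ is computable in
uniform $\mathsf{AC}^0$.
\end{proof}

\begin{theorem}\label{theorem:main}
For each $n=1,2,\dots$ the word problem of $\mathfrak M_n$ is
$\ALOG$-complete. So is the word problem of every nonzero quotient
$\mathfrak B$ of $\mathfrak M_n$ such that $E(\mathfrak B)$ is finitely
presented. The upper bound persists when the defining relations are part
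of the input.
\end{theorem}

\begin{proof}
By \eqref{equation:delta}, finitely many relations in $X_1,\dots,X_n$
amount to a single relation $\tau=0$, where $\tau$ is the $\oplus$-sum of
the corresponding formulas $\delta$. For $\mathfrak M_n$ take $\tau=0$.
Then $\f_\tau$ generates $\mathfrak i_{\mathfrak B}$. By Theorem
\ref{theorem:background}(iii), $(\phi,\psi)\in\WP(\mathfrak B)$ iff
$\pos(\f_\delta)\subseteq\pos(\f_\tau)$. Now apply Proposition
\ref{proposition:inclusion} and Lemma \ref{lemma:hard}.
\end{proof}

For the Farey algebra, recipes also give a fast sequential algorithm.
For earlier work relating one-variable McNaughton functions to the length
of their formulas see \cite{agu}.

\begin{theorem}\label{theorem:sequential}
On a random access machine, instances of length $N$ of the word problem
of $\mathfrak M_1$ can be solved with $O(N\log N)$ operations on integers
of $O(\log N)$ bits.
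\end{theorem}

\begin{proof}
We compute the list of linear pieces of $\f_\delta$. Extend each
$g\in M_1$ continuously to $\mathbb R$, making it constant on each side
of $[0,1]$. Let $V(g)$ be the sum of the absolute differences of its
consecutive slopes. Clearly $V(g\pm h)\leq V(g)+V(h)$. Since slopes are
integers, $g$ has at most $V(g)$ breakpoints.

\medskip\noindent
{\it Claim:} $V(g\wedge1)\leq V(g)$ and $V(g\vee0)\leq V(g)$.

\smallskip
Subdivide the pieces of $g$ at the boundary of the open set $\{g>1\}$.
The sequence of slopes of $g\wedge1$ arises from that of $g$ by replacing
the slopes over each component of this set by a single $0$. Over an
unbounded component, $0$ is already one of the slopes. Over a bounded
component the first slope is positive and the last is negative, so a $0$
can be inserted among them without changing $V$. Deleting terms from a
sequence does not increase its variation. This proves the first
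inequality. The second follows by symmetry.

\medskip
By induction, the function of a positive term with $m$ atoms has
$V\leq2m$. Take a recipe of depth $O(\log N)$ for a positive term
equivalent to $\delta$, and regard $\mathsf u,\mathsf a,\mathsf b,
\mathsf s$ as functions of $x\in[0,1]$. At a node involving $m$ atoms,
each of them has $V\leq2m$. For $\mathsf a$ and $\mathsf b$, fill the
hole with a constant, which contributes nothing to $V$. For $\mathsf s$,
use its definition as a sum. So each has $O(m)$ pieces, with integer
coefficients $O(m)$.

Store each function as the ordered list of its maximal linear pieces.
Differences and maxima are computed by merging such lists, in a linear
number of operations. By Lemma \ref{lemma:context}, a node involving $m$
atoms costs $O(m)$ operations. The nodes of any one depth cost $O(N)$
altogether, and there are $O(\log N)$ depths. At the root we check
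whether the function obtained is zero.
\end{proof}

\section{The word problem of arbitrary quotients of $\mathfrak M_n$}

For an integer matrix $\mathbf c=(c_{ij})_{0\leq i,j\leq n}$ let
$$
g_{\mathbf c}=\bigwedge_{i=0}^n\,(c_{i0}+c_{i1}x_1+\dots+c_{in}x_n).
$$
With every quotient $\mathfrak B$ of $\mathfrak M_n$ we associate the set
of matrices
$$
\Pi(\mathfrak B)=\Bigl\{\mathbf c\ \Bigm|\
\bigwedge_{i=0}^n\,\sum_{j=0}^n c_{ij}[p_j]\leq0
\ \text{ in }K_0(\mathfrak B)\Bigr\}.
$$
We write $\Pi_{\rm un}(\mathfrak B)$ or $\Pi_{\rm bin}(\mathfrak B)$
according as the entries are written, with their signs, in unary or in
binary. A positive element of a unital $\ell$-group whose meet with the
unit is $0$ must itself be $0$. Therefore
\begin{equation}\label{equation:pi}
\mathbf c\in\Pi(\mathfrak B)\quad\text{iff}\quad
\omega(g_{\mathbf c})\leq0\quad\text{iff}\quad
g_{\mathbf c}^\sharp\in\mathfrak i_{\mathfrak B}.
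\end{equation}

We will show that these tuples of $(n+1)^2$ integers carry the whole
complexity of the word problem. Formulas for truncated affine functions
go back to \cite{mcn}; see \cite{agu} for the one-variable case. We need
a construction in $\ALOG$.

\begin{lemma}\label{lemma:formula}
Some map in $\ALOG$ sends each matrix $\mathbf c$, written in unary, to a
formula $\gamma_{\mathbf c}$ coding $g_{\mathbf c}^\sharp$.
\end{lemma}

\begin{proof}
Since $n$ is fixed and $^\sharp$ commutes with $\wedge$, it suffices to
code $h^\sharp$ for one form $h\in\mathcal H_N$. The binary expansions of
its coefficients give
$$
h=\lambda_0+2\lambda_1+\dots+2^{L-1}\lambda_{L-1},\qquad
\lambda_i\in\mathcal H_1,\quad L=1+\lfloor\log_2N\rfloor.
$$
Put $z_L=0$ and $z_i=2z_{i+1}+\lambda_i$, so that $z_0=h$. Let $K=n+1$,
and let $k,l$ range over $\{-K,\dots,K-1\}$. For all real $z$,
$$
\cl_K(z)=-K+\sum_l(z-l)^\sharp,\qquad
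(z-k)^\sharp=(\cl_K(z)-k)^\sharp .
$$
Since $|\lambda_i|\leq K$ on the cube, \eqref{equation:clamp} yields
\begin{equation}\label{equation:horner}
(z_i-k)^\sharp=
\Bigl(2\sum_l(z_{i+1}-l)^\sharp-2K+\lambda_i-k\Bigr)^\sharp .
\end{equation}
Introduce new variables $Y_l$. By McNaughton's theorem, for each of the
finitely many pairs $(\lambda,k)$ with $\lambda\in\mathcal H_1$ we can
fix a formula $\chi_{\lambda,k}$ coding
$(2\sum_ly_l-2K+\lambda(x)-k)^\sharp$. Let $\sigma_i$, for $i<L$, be the
simultaneous substitution $Y_k\mapsto\chi_{\lambda_i,k}$. Let $\sigma_L$
replace $Y_k$ by $0^*$ if $k<0$, and by $0$ otherwise. Apply
$\sigma_0,\sigma_1,\dots,\sigma_L$, in this order, to $Y_0$. By
\eqref{equation:horner}, the result codes $h^\sharp$.

Pad with blanks, so that each of these substitutions sends every symbol,
the blank included, to a string of the same length $2^w$, with $w$
constant. The padded result has length $2^{w(L+1)}$, polynomial in $N$.
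Let $j_0,\dots,j_L$ be the digits of a position in base $2^w$, most
significant first. To find the symbol there, take symbol number $j_0$ of
$\sigma_0(Y_0)$, then symbol number $j_1$ of its $\sigma_1$-image, and so
on. This is a run of a fixed finite automaton, and hence is in $\ALOG$.
Finally, delete the blanks.
\end{proof}

\begin{lemma}\label{lemma:simplex}
There is an integer $\kappa$, depending only on $n$, with the following
property. If $N\geq2$, $\len\rho\leq N$ and $x\in\pos(\f_\rho)$, then
$x\in\pos(g_{\mathbf c})\subseteq\pos(\f_\rho)$ for some $\mathbf c$ with
all $|c_{ij}|\leq N^\kappa$.
\end{lemma}

\begin{proof}
In Lemma \ref{lemma:test}(i) choose $H_i$ all of whose members are
positive at $x$. Add to it the forms $1+x_j$ and $2-x_j$, and call the
resulting set $H\subseteq\mathcal H_N$. Then
$$
P=\{y\in\mathbb R^n\mid h(y)>0\text{ for all }h\in H\}
$$
is the interior of an $n$-dimensional polytope $\overline P$, and
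$x\in P\cap[0,1]^n\subseteq\pos(\f_\rho)$. By Lemma
\ref{lemma:test}(ii) there is $r\in P\cap\mathcal T_N$. Let $d$ be its
denominator, and $\epsilon=1/(nNd)$. Since $h(r)\geq1/d$ for all
$h\in H$, every point within distance $\epsilon$ of $r$ in the maximum
norm lies in $\overline P$.

If $x=r$ put $k=0$. Otherwise the ray from $r$ through $x$ meets a facet
of $\overline P$ at a point beyond $x$. By Carath\'eodory's theorem, this
point is a convex combination, with positive coefficients, of affinely
independent vertices $v_1,\dots,v_k$ of the facet. In either case
$r,v_1,\dots,v_k$ are affinely independent, and $x$ is a convex
combination of them with positive coefficients.

Choose $n-k$ standard basis vectors $\mathbf e_j$, $j\in J$, which
complete the vectors $v_i-r$ to a basis of $\mathbb R^n$. Consider the
$n+1$ points
$$
v_1,\dots,v_k,\qquad r+\epsilon\,\mathbf e_j\ \ (j\in J),\qquad
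r-\epsilon\sum_{j\in J}\mathbf e_j .
$$
They lie in $\overline P$, and $r$ is the barycenter of the last $n-k+1$
of them. So they are the vertices of an $n$-simplex whose interior
contains $x$ and is contained in $P$.

By \eqref{equation:cramer}, these vertices $w_0,\dots,w_n\in[-1,2]^n$
have a common denominator $q$ bounded by a polynomial in $N$. Let $W$ be
the integer matrix with columns $q(1,w_i)$, and put
$\mathbf c=|\det W|\,W^{-1}$. This is an integer matrix with entries
bounded in absolute value by $n!\,(2q)^n$. Its rows are positive
multiples of the barycentric coordinates of the simplex. Hence
$\pos(g_{\mathbf c})$ is the intersection of $[0,1]^n$ with the interior
of the simplex.
\end{proof}

\begin{theorem}\label{theorem:quotients}
For every nonzero quotient $\mathfrak B$ of $\mathfrak M_n$,
$$
\WP(\mathfrak B)\equiv_c\Pi_{\rm un}(\mathfrak B).
$$
\end{theorem}

\begin{proof}
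By \eqref{equation:pi} and Lemma \ref{lemma:formula}, the map
$\mathbf c\mapsto(\gamma_{\mathbf c},0)$ reduces
$\Pi_{\rm un}(\mathfrak B)$ to $\WP(\mathfrak B)$.

Conversely, given $(\phi,\psi)$, let $\delta$ be as in
\eqref{equation:delta} and $N=\len\delta$. Let $\mathcal L$ be the list
of all $\mathbf c$ with $|c_{ij}|\leq N^\kappa$ and
$\pos(g_{\mathbf c})\subseteq\pos(\f_\delta)$. There are polynomially
many candidates. By Lemma \ref{lemma:formula} and Proposition
\ref{proposition:inclusion}, $\mathcal L$ is computable in $\ALOG$.

Let $g=\bigvee_{\mathbf c\in\mathcal L}g_{\mathbf c}^\sharp$, the empty
join being $0$. By Lemma \ref{lemma:simplex},
$\pos(g)=\pos(\f_\delta)$. By Theorem \ref{theorem:background}(iii), $g$
and $\f_\delta$ generate the same ideal. So
$\f_\delta\in\mathfrak i_{\mathfrak B}$ iff
$g_{\mathbf c}^\sharp\in\mathfrak i_{\mathfrak B}$ for all
$\mathbf c\in\mathcal L$. By \eqref{equation:pi}, this says that
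$\mathcal L\subseteq\Pi(\mathfrak B)$.
\end{proof}

\begin{corollary}\label{corollary:criterion}
Let $\mathfrak B$ be a nonzero quotient of $\mathfrak M_n$, and let $m$
denote the length of an input written in binary.
\begin{itemize}
\item[(a)] $\WP(\mathfrak B)\in\mathsf P$ iff
$\Pi_{\rm bin}(\mathfrak B)$ is decidable in time $2^{O(m)}$.
\item[(b)] $\WP(\mathfrak B)\in\mathsf L$ iff
$\Pi_{\rm bin}(\mathfrak B)$ is decidable in space $O(m)$.
\item[(c)] $\WP(\mathfrak B)$ is $\ALOG$-complete iff
$\Pi_{\rm bin}(\mathfrak B)$ is decidable in alternating time $O(m)$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{theorem:quotients} and Lemma \ref{lemma:hard}, we need
only compare $\Pi_{\rm un}$ with $\Pi_{\rm bin}$. This is the usual
translation argument, \cite{boo}. The number of entries being fixed, a
matrix of binary length $m$ has unary length $2^{\Theta(m)}$. A machine
for $\Pi_{\rm bin}$ can be run on a unary input after a conversion in
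$\ALOG$. A machine for $\Pi_{\rm un}$ can be run on a binary input,
because the symbol at a given address of the unary string is found by a
fixed number of additions and comparisons of integers of $O(m)$ bits. In
case (c) each such symbol is guessed, and verified on a separate
universal branch.
\end{proof}

\section{The word problem of Behncke-Leptin and Effros-Shen algebras}

Suppose $K_0(\mathfrak B)$ is totally ordered, as is the case for every
primitive quotient of $\mathfrak M_n$, \cite{mun-red}. Let
$$
\Lambda(\mathfrak B)=\{(c_0,\dots,c_n)\in\mathbb Z^{n+1}\mid
c_0[p_0]+\dots+c_n[p_n]\leq0\}.
$$
A matrix lies in $\Pi(\mathfrak B)$ iff one of its rows lies in
$\Lambda(\mathfrak B)$. A vector lies in $\Lambda(\mathfrak B)$ iff the
matrix having it in every row lies in $\Pi(\mathfrak B)$. So in this case
{\it Corollary \ref{corollary:criterion} holds with $\Lambda$ in place of
$\Pi$.}

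The $K_0$-group of a unital Behncke-Leptin algebra $\mathcal A_{k,q}$ is
$\mathbb Z^2$, ordered lexicographically, with a suitable unit,
\cite{mun-bl,mun-word}. Finitely many elements of the unit interval
generate this group, and hence generate $E(\mathcal A_{k,q})$.

\begin{corollary}\label{corollary:bl}
For any finite set of generators, the word problem of
$\mathcal A_{k,q}$ is $\ALOG$-complete.
\end{corollary}

\begin{proof}
Membership in $\Lambda(\mathcal A_{k,q})$ depends only on the signs of
two fixed linear forms with integer coefficients. These are computable in
linear time.
\end{proof}

For irrational $\theta\in[0,1]$ we have
$K_0(\mathfrak F_\theta)=\mathbb Z+\mathbb Z\theta\subseteq\mathbb R$,
with unit $1$. As in \cite{mun-word}, the generator of
$E(\mathfrak F_\theta)$ is $\theta$. The {\it left cut} of $\theta$ is
the set of pairs of binary integers $(p,q)$ with $q>0$ and $p/q<\theta$.

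\begin{theorem}\label{theorem:es}
The word problem of $\mathfrak F_\theta$ is in $\mathsf P$ iff the left
cut of $\theta$ is decidable in time $2^{O(m)}$. It is in $\mathsf L$ iff
the left cut is decidable in linear space. It is $\ALOG$-complete iff the
left cut is decidable in alternating linear time.
\end{theorem}

\begin{proof}
We have
$\Lambda(\mathfrak F_\theta)=\{(c_0,c_1)\mid c_0+c_1\theta\leq0\}$. For
$c_1<0$ this condition says $c_0/|c_1|<\theta$. For $c_1>0$ it is the
negation of $-c_0/c_1<\theta$. For $c_1=0$ it is trivial to decide. The
three classes are closed under complement, so Corollary
\ref{corollary:criterion} applies.
\end{proof}

The ``if'' part of the first statement is
\cite[Corollary 7.6]{mun-word}.

\begin{corollary}\label{corollary:pi}
The word problem of $\mathfrak F_\theta$ is $\ALOG$-complete when
$\theta\in[0,1]$ is an algebraic irrational, when $\theta=1/e$, and when
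$\theta=\pi-3$.
\end{corollary}

\begin{proof}
We will check two properties:
\begin{itemize}
\item[(I)] For some integer $\mu$, $|\theta-p/q|>(q+1)^{-\mu}$ for all
integers $p$ and $q\geq1$.
\item[(II)] From $R\geq1$, written in unary, one can compute in $\ALOG$ a
fraction $\theta_R$ of binary integers with $|\theta-\theta_R|\leq1/R$.
\end{itemize}
Granting these, $p/q<\theta$ iff $p/q<\theta_R$ for $R=(q+1)^\mu$. So the
unary version of the left cut is in $\ALOG$. As in the proof of Corollary
\ref{corollary:criterion}, the left cut is then decidable in alternating
linear time, and Theorem \ref{theorem:es} applies.

\smallskip\noindent
{\it Case 1: $\theta$ is algebraic.} Property (I) is Liouville's theorem.
Fix a rational interval of length at most $1$ in which $\theta$ is the
only root of its minimal polynomial. Divide it into $R$ equal parts, and
let $\theta_R$ be the left endpoint of the unique part on which the
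polynomial changes sign.

\smallskip\noindent
{\it Case 2: $\theta=1/e$.} By Euler's continued fraction, $e$, and hence
$1/e$, has irrationality exponent $2$, \cite{lan}. This gives (I). Take
$\theta_R=(R-1)^R/R^R$, which is computable in $\ALOG$ by \cite{hab}.
Then
$$
0\leq e^{-1}-\theta_R\leq R\,(e^{-1/R}-1+1/R)\leq1/(2R).
$$

\smallskip\noindent
{\it Case 3: $\theta=\pi-3$.} Mahler \cite{mah} proved that
$|\pi-p/q|>q^{-42}$ for all $q\geq2$, which gives (I). Let $S=7R$, and
let $Z$ be the number of points of $\mathbb Z^2$ in the closed disc of
radius $S$ about the origin. The number $Z$ is computed in $\ALOG$ by
counting. The unit squares centered at these points cover the disc of
radius $S-1/\sqrt2$ and lie in the disc of radius $S+1/\sqrt2$. Hence
$$
|Z-\pi S^2|\leq\pi(\sqrt2\,S+1/2)\leq7S,
$$
and we may take $\theta_R=Z/S^2-3$.
\end{proof}

Case 3 solves \cite[Problem 8.5]{mun-word}.

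\begin{remark}
Some Effros-Shen algebras have a decidable word problem outside
$\mathsf P$. By the time hierarchy theorem there is a decidable set $K$
of positive integers for which ``$k\in K$'' cannot be decided in time
$2^{O(k)}$. Then $\theta=\sum_{k\in K}2^{-k}$ is irrational and has a
decidable left cut, so $\WP(\mathfrak F_\theta)$ is decidable by Theorem
\ref{theorem:quotients}. The $k$th digit of $\theta$ is found by $k$
questions of length $O(k)$ to the left cut. So
$\WP(\mathfrak F_\theta)\notin\mathsf P$ by Theorem \ref{theorem:es}.
\end{remark}

\section{Quotients of $\mathfrak M_n$ and tally sets}

A {\it tally set} is a set of positive integers written in unary. Part
(b) of the next theorem adapts the hat functions used in
\cite[Theorem 8.3]{mun-word} to obtain G\"odel incompleteness.

\begin{theorem}\label{theorem:tally}
{\rm(a)} The word problem of every nonzero quotient of $\mathfrak M_n$ is
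$\equiv_c$-equivalent to a tally set. In particular, it has nonuniform
Boolean circuits of bounded fan-in, polynomial size and logarithmic
depth.

\smallskip
{\rm(b)} Every tally set is $\equiv_c$-equivalent to the word problem of
a nonzero quotient of $\mathfrak M_1$.
\end{theorem}

\begin{proof}
(a) Code integer matrices of order $n+1$ by positive integers, using
Cantor's pairing function a fixed number of times. In unary notation,
coding and decoding are in $\ALOG$. Now apply Theorem
\ref{theorem:quotients}. Every tally set is in nonuniform $\NC$.

(b) Let $K$ be a tally set. For $k=1,2,\dots$ put
$$
t_k=\bigl(((2k+1)x-1)\wedge(1-(2k-1)x)\bigr)^\sharp,\qquad
I_k=\pos(t_k)=\Bigl(\frac1{2k+1},\frac1{2k-1}\Bigr).
$$
Let $\mathfrak B$ be the quotient of $\mathfrak M_1$ such that
$\mathfrak i_{\mathfrak B}$ is generated by $\{t_k\mid k\in K\}$. It is
nonzero, since all $t_k$ vanish at $0$. By Theorem
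\ref{theorem:background}(iii), $f\in\mathfrak i_{\mathfrak B}$ iff
$\pos(f)$ is covered by finitely many $I_k$ with $k\in K$.

The open intervals $I_k$ are pairwise disjoint. So $k\in K$ iff
$t_k\in\mathfrak i_{\mathfrak B}$, and \eqref{equation:pi} gives
$K\leq_c\Pi_{\rm un}(\mathfrak B)$.

Conversely, let the entries of $\mathbf c$ be bounded in absolute value
by $N\geq1$. The set $U=\pos(g_{\mathbf c})$ is an interval, relatively
open in $[0,1]$. Thus $\mathbf c\in\Pi(\mathfrak B)$ iff $U$ is empty or
lies in a single $I_k$ with $k\in K$. If $U$ is nonempty, then $\sup U$
is $1$ or a positive root of a nonconstant form in $\mathcal H_N$. Hence
$\sup U\geq1/N$, and $U\subseteq I_k$ forces $k\leq N$.

By Lemma \ref{lemma:formula} and Proposition
\ref{proposition:inclusion}, we can test in $\ALOG$ whether $U$ is empty,
and look for such a $k$. If $U$ is empty, output the empty list.
Otherwise output $k$ if it exists, and a fixed string outside $K$ if it
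does not. This shows $\Pi_{\rm un}(\mathfrak B)\leq_cK$. Theorem
\ref{theorem:quotients} completes the proof.
\end{proof}

\begin{corollary}
Unless $\mathsf{NP}\subseteq\mathsf P/\mathrm{poly}$, no AF$\ell$ algebra
with a finitely generated Elliott monoid has a word problem which is
$\mathsf{NP}$-hard under polynomial time Turing reductions.
\end{corollary}

\begin{proof}
The class $\mathsf P/\mathrm{poly}$ contains nonuniform $\NC$ and is
closed under these reductions.
\end{proof}

In particular, the G\"odel incomplete word problem constructed in
\cite{mun-word} has circuits of logarithmic depth, although no algorithm
can produce them.

\section{Concluding Remarks}

Other questions about projections reduce to the word problem by fixed
substitutions, \cite{mun-red}. For instance, $[p]\leq[q]$ iff
$[p]\odot[q]^*=0$, and $p$ is central iff $[p]\wedge[p]^*=0$. Our upper
bounds therefore apply to Murray-von Neumann comparison and to centrality
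as well. Table \ref{table:summary} compares the results of this paper
with those of \cite{mun-word,mun-red}.

\begin{table}[ht]
\begin{center}
\small
\begin{tabular}{|l|l|l|}
\hline
{\sc algebra} & {\sc in} \cite{mun-word,mun-red} & {\sc here}\\
\hline\hline
$\mathfrak M_1$ & in $\mathsf P$ & $\ALOG$-complete\\
\hline
$\mathcal A_{k,q}$ & in $\mathsf P$ & $\ALOG$-complete\\
\hline
$\mathfrak F_\theta$, $\theta$ algebraic or $1/e$ & in $\mathsf P$
& $\ALOG$-complete\\
\hline
$\mathfrak F_{\pi-3}$ & decidable & $\ALOG$-complete\\
\hline
any $\mathfrak F_\theta$ & sufficient conditions for $\mathsf P$
& exact criteria\\
\hline
quotients of $\mathfrak M_n$ & may be undecidable
& the tally sets, up to $\equiv_c$\\
\hline
\end{tabular}\\[0.2cm]
\end{center}
\caption{\small Word problems of AF$\ell$ algebras.}
\label{table:summary}
\end{table}

The time taken by the machine of Theorem \ref{theorem:evaluation} is
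proportional to the sum of the depth of the balanced formula and the
number of digits of the denominator. For word problems both are
logarithmic. The method does not settle the following question.

\begin{problem}
Can \luk\ formulas with arbitrarily many variables be evaluated in
$\ALOG$ at rational points written in binary?
\end{problem}

\begin{thebibliography}{99}

\bibitem{agu} S. Aguzzoli, The complexity of McNaughton functions of one
variable, Adv. Appl. Math. 21 (1998), 58--77.

\bibitem{agucia} S. Aguzzoli, A. Ciabattoni, Finiteness in
infinite-valued \luk\ logic, J. Logic Lang. Inform. 9 (2000), 5--29.

\bibitem{avi} A. Avi\v zienis, Signed-digit number representations for
fast parallel arithmetic, IRE Trans. Electron. Comput. 10 (1961),
389--400.

\bibitem{bis} D. A. Mix Barrington, N. Immerman, H. Straubing, On
uniformity within $\NC$, J. Comput. System Sci. 41 (1990), 274--306.

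\bibitem{behlep} H. Behncke, H. Leptin, C*-algebras with a two-point
dual, J. Funct. Anal. 10 (1972), 330--335.

\bibitem{boc} F. Boca, An AF algebra associated with the Farey
tessellation, Canad. J. Math. 60 (2008), 975--1000.

\bibitem{boo} R. V. Book, Tally languages and complexity classes,
Inform. Control 26 (1974), 186--193.

\bibitem{bus} S. R. Buss, The Boolean formula value problem is in
ALOGTIME, Proc. 19th ACM Symposium on Theory of Computing (1987),
123--131.

\bibitem{cdm} R. Cignoli, I. M. L. D'Ottaviano, D. Mundici, Algebraic
Foundations of Many-valued Reasoning, Kluwer, Dordrecht, 2000.

\bibitem{eff} E. G. Effros, Dimensions and C*-algebras, CBMS Regional
Conf. Ser. in Math. 46, Amer. Math. Soc., Providence, 1981.

\bibitem{ell} G. A. Elliott, On the classification of inductive limits of
sequences of semisimple finite-dimensional algebras, J. Algebra 38
(1976), 29--44.

\bibitem{ghjln} M. Ganardi, D. Hucke, A. Je\.z, M. Lohrey, E. Noeth,
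Constructing small tree grammars and small circuits for formulas,
J. Comput. System Sci. 86 (2017), 136--158.

\bibitem{ganloh} M. Ganardi, M. Lohrey, A universal tree balancing
theorem, ACM Trans. Comput. Theory 11 (2019), Article 1;
arXiv:1704.08705.

\bibitem{strahler} M. Ganardi, M. Lohrey, On the complexity of computing
Strahler numbers, arXiv:2512.19060.

\bibitem{hab} W. Hesse, E. Allender, D. A. Mix Barrington, Uniform
constant-depth threshold circuits for division and iterated
multiplication, J. Comput. System Sci. 65 (2002), 695--716.

\bibitem{lan} S. Lang, Introduction to Diophantine Approximations,
Springer, New York, 1995.

\bibitem{mah} K. Mahler, On the approximation of $\pi$, Indag. Math. 15
(1953), 30--42.

\bibitem{mcn} R. McNaughton, A theorem about infinite-valued sentential
logic, J. Symbolic Logic 16 (1951), 1--13.

\bibitem{mul} J.-M. Muller, Some characterizations of functions
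computable in on-line arithmetic, IEEE Trans. Comput. 43 (1994),
752--755.

\bibitem{mun-jfa} D. Mundici, Interpretation of AF C*-algebras in \luk\
sentential calculus, J. Funct. Anal. 65 (1986), 15--63.

\bibitem{mun-sat} D. Mundici, Satisfiability in many-valued sentential
logic is NP-complete, Theoret. Comput. Sci. 52 (1987), 145--153.

\bibitem{mun-adv} D. Mundici, Farey stellar subdivisions, ultrasimplicial
groups, and $K_0$ of AF C*-algebras, Adv. Math. 68 (1988), 23--39.

\bibitem{mun-bl} D. Mundici, Turing complexity of Behncke-Leptin
C*-algebras with a two-point dual, Ann. Math. Artif. Intell. 6 (1992).

\bibitem{mun-word} D. Mundici, Word problems in Elliott monoids,
Adv. Math. 335 (2018), 343--371. Numbering as in arXiv:1711.01947.

\bibitem{mun-red} D. Mundici, Polytime reductions of AF-algebraic
problems, arXiv:2104.14415.

\bibitem{munpan} D. Mundici, G. Panti, Extending addition in Elliott's
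local semigroup, J. Funct. Anal. 117 (1993), 461--472.

\bibitem{trierc} K. S. Trivedi, M. D. Ercegovac, On-line algorithms for
division and multiplication, IEEE Trans. Comput. 26 (1977), 681--687.

\bibitem{vol} H. Vollmer, Introduction to Circuit Complexity, Springer,
Berlin, 1999.

\end{thebibliography}

\end{document}
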